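\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mthm}{Main Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HA}{\mathscr{A}}
\newcommand{\HB}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\comp}{\mathrm{c}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title{Optimal Morse matchings and minimality of real subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

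\begin{document}
\maketitle

\begin{abstract}
By a theorem of Adiprasito, every complement complex of a $2$-arrangement has a perfect discrete Morse function. We prove the same for all real subspace arrangements with geometric intersection lattice, whatever the codimensions. For a much larger class of real arrangements, restricted only along the members of codimension two, we show that every sufficiently fine complement complex has a discrete Morse function with the least number of critical faces that integral homology allows. Neither restriction can be removed. In particular, there are two arrangements of planes in $\R^4$ with the same intersection poset and torsion-free homology, of which exactly one has a minimal complement.
\end{abstract}

\section{Introduction}

A \emph{subspace arrangement} is a finite collection $\HA=\{h_1,\dots,h_n\}$ of nonempty proper affine subspaces of $\R^d$, its \emph{members}. For a set $I$ of indices we write $h_I:=\bigcap_{k\in I}h_k$, with $h_\emptyset=\R^d$. The nonempty sets $h_I$ are the \emph{flats}; under reverse inclusion they form the \emph{intersection poset}. This paper is about the number of cells needed to build the complement $\HA^\comp$ of the union of the members.

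Homology gives a lower bound. Let $t(G)$ be the least number of generators of the torsion subgroup of an abelian group $G$. A \emph{model} of a connected space $X$, that is, a CW complex of the same homotopy type, has at least
\[m_i(X):=\beta_i(X)+t(H_i(X))+t(H_{i-1}(X))\]
cells of dimension $i$, cf.~\cite{Pitcher}. For disconnected $X$ we add these numbers over the components. The space $X$ is \emph{minimal} if some model has just $\beta_i(X)$ cells in each dimension $i$; this forces its homology to be torsion-free. The homology of $\HA^\comp$ is known from the work of Goresky and MacPherson~\cite{GM}, so one would like to know whether it tells the whole story.

\begin{problem}[Optimal models]\label{prb:model}
Does $\HA^\comp$ always have a model with $m_i(\HA^\comp)$ cells in each dimension $i$? In particular, is torsion the only obstruction to minimality?
\end{problem}

Bj\"orner and Ziegler~\cite{BZ} constructed explicit models of $\HA^\comp$, the \emph{complement complexes}, from stratifications of $\R^d$ into convex pieces. By Forman's discrete Morse theory~\cite{Forman}, a Morse matching on such a complex yields a model with one cell for each critical face. This leads to a more demanding question.

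\begin{problem}[Optimal matchings]\label{prb:match}
When does a complement complex have a Morse matching with $m_i(\HA^\comp)$ critical $i$-faces for all $i$? When does it have a \emph{perfect} one, with $\beta_i(\HA^\comp)$ critical $i$-faces?
\end{problem}

Dimca--Papadima~\cite{DP} and Randell~\cite{Randell} proved minimality for complex hyperplane arrangements. Perfect matchings were found for complexified real arrangements by Salvetti--Settepanella~\cite{SS}, Delucchi~\cite{Delucchi} and Lofano--Paolini~\cite{LP}, and for their higher complexifications by Mori--Salvetti~\cite{MS}. The closest predecessor of our work is the theorem of Adiprasito~\cite{Adi}: all complement complexes of $2$-arrangements have perfect matchings, and so do those of \emph{$c$-arrangements}, in which the members have codimension $c$ and the flats have codimension divisible by $c$. Simply connected complements have optimal models for general reasons~\cite[Prp.~4C.1]{Hatcher}, but this gives no Morse matchings. Minimality is known to fail if subspaces are replaced by topologically embedded spheres; see Adiprasito~\cite{AdiThesis} and Sugawara~\cite{Sugawara}.

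Our first theorem applies to every arrangement. Call $I$ an \emph{nbc set} if $h_I\neq\emptyset$ and there is no index $k$ with $h_k\supseteq h_{I_{>k}}$, where $I_{>k}:=\{i\in I:i>k\}$. Call $\HA$ \emph{geometric} if all lower intervals of its intersection poset are geometric lattices.

\begin{mthm}\label{MT:nbc}
Let $\K$ be any complement complex of any subspace arrangement $\HA$. Then $\K$ has a Morse matching in which, for all $i$, the number of critical $i$-faces is at most the number of nbc sets $I$ with $\codim h_I-|I|=i$. If $\HA$ is geometric, then $\K$ has a perfect Morse matching.
\end{mthm}

Every $c$-arrangement is geometric, and arrangements in spheres are covered by coning, so this contains Adiprasito's theorem. It imposes no condition on the codimensions of members or flats. Our second theorem goes far beyond geometric lattices, and allows torsion.

\begin{definition}
A \emph{pivot} of a flat $X$ is a member $a\supseteq X$ such that the flats $Y\ne X$ with $Y\cap a=X$ are pairwise incomparable. An arrangement is \emph{pivoted} if every flat that lies in a member of codimension two has a pivot.
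\end{definition}

\begin{example}\label{ex:piv}
A member of codimension one is a pivot of every flat $X$ that it contains, since $\dim Y=\dim X+1$ for all $Y$ as above. The following arrangements are pivoted:
\begin{compactenum}[(a)]
\item all arrangements without members of codimension two;
\item all arrangements in which no member of codimension two cuts a flat in a hyperplane of that flat, since then $\dim Y=\dim X+2$; this covers all real arrangements whose flats have even codimension;
\item all geometric arrangements, since $X$ covers $Y$ whenever $a$ is an atom.
\end{compactenum}
\end{example}

\begin{mthm}\label{MT:opt}
Let $\HA$ be a pivoted arrangement in $\R^d$. Then every sufficiently fine complement complex of $\HA$ has a Morse matching with exactly $m_i(\HA^\comp)$ critical $i$-faces for all $i$.
\end{mthm}

Here ``sufficiently fine'' means that the stratification refines a fixed one, which depends only on $\HA$.

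\begin{mcor}
For a pivoted arrangement the following are equivalent: the complement has torsion-free homology; the complement is minimal; every sufficiently fine complement complex has a perfect Morse matching.
\end{mcor}

One would like to remove the words ``sufficiently fine'' and ``pivoted''. Neither can be removed.

\begin{mthm}\label{MT:sharp}
\leavevmode
\begin{compactenum}[\rm (A)]
\item There is a pivoted arrangement whose complement has torsion-free homology, and one of whose complement complexes has no perfect Morse matching.
\item For some $n$ there are two arrangements of $n$ linear planes in $\R^4$, in each of which consecutive planes meet in a line and all other pairs meet only in the origin, such that one complement is minimal and the other is not. Both complements have torsion-free homology.
\end{compactenum}
\end{mthm}

Thus Problem~\ref{prb:model} has a negative answer in general, even if all members have codimension two and just one flat violates the pivot condition. We do not characterize minimality for arrangements that are not pivoted. By (B), no such characterization in terms of the intersection poset and the dimensions of the flats exists.

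The proofs build on the following earlier ideas:
\begin{compactitem}[$\circ$]
\item Adiprasito's sweep along a flag that ends in a member of the arrangement~\cite[Sec.~3]{Adi}. We replace his parity argument by a labelling of the critical faces. The labels are Lyubeznik's admissible sets~\cite{Lyu}; for Salvetti complexes, critical faces were related to nbc sets in~\cite{Delucchi}.
\item The decomposition into local Morse data from stratified Morse theory~\cite{GM,CO}, and the homotopy complementation formula of Bj\"orner and Walker~\cite{BW}, which is behind the notion of a pivot.
\item Forman's treatment of bisections~\cite[Sec.~12]{Forman}, the passage between Morse matchings and PL handles (cf.~Benedetti~\cite{Ben}), and Smale's handle theory~\cite{Smale}.
\end{compactitem}

\section{Preliminaries}

We use the same letter for an arrangement and for the union of its members. A \emph{cell} is a nonempty relatively open convex polyhedron, possibly unbounded, and a \emph{semilinear set} is a finite union of cells. A statement holds for \emph{generic} linear (or affine) functions if it holds outside a finite union of proper linear subspaces of the space of such functions. Simply connected spaces are understood to be connected.

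\subsection{Flags, combinatorial stratifications, complement complexes}

A \emph{flag} in an affine space $E$ is a chain $E=F_0\supset F_1\supset\dots\supset F_c$ of affine subspaces, its \emph{terms}, each a hyperplane in the preceding one. It partitions $E$ into $F_c$ and the $2c$ open \emph{halves} of the sets $F_{j-1}\setminus F_j$.

\begin{definition}
A \emph{combinatorial stratification} $\s$ of $E$ is the common refinement of the partitions given by finitely many flags. It is \emph{adapted} to $\HA$ if the flags can be chosen so that every member of $\HA$ is one of their terms.
\end{definition}

The strata are cells, and the closure of a stratum is a union of strata. A hyperplane arrangement gives a stratification adapted to $\HA$ as soon as every member is an intersection of its hyperplanes. If $\s$ is adapted to $\HA$, the blocks dual to the strata in $\HA^\comp$ form the \emph{complement complex} $\K(\HA,\s)$, a regular CW model of $\HA^\comp$; cf.~\cite[Sec.~3]{BZ} and~\cite[Sec.~2.2]{Adi}. Its $i$-faces correspond to the strata of codimension $i$ in $\HA^\comp$, with the closure relation reversed. This includes the complement complexes of~\cite{Adi}, since those of a nonempty arrangement in $S^d$ are complement complexes of its linear span in $\R^{d+1}$.

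We use two operations on $\s$. Its \emph{trace} on an affine subspace is again a combinatorial stratification: intersect all terms with the subspace, and omit empty and repeated ones. Its \emph{localization} at a point $q$ is obtained by keeping only the terms through $q$, and taking $q$ as the origin. The strata of the localization are the tangent cones of the strata of $\s$ with $q$ in their closure; this correspondence preserves dimensions and the closure relation.

\subsection{Morse filtrations}

A \emph{Morse matching} on a regular CW complex is a set of disjoint pairs $(\sigma,\tau)$, with $\sigma$ a facet of $\tau$, without closed gradient paths. Here a \emph{gradient path} steps from a pair $(\sigma,\tau)$ to another pair $(\sigma',\tau')$ with $\sigma'$ a facet of $\tau$. Unmatched faces are \emph{critical}. We need a version of this notion that is not tied to one stratification.

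\begin{definition}
A \emph{filtration} of a semilinear set $Z$ is an ordered partition of $Z$ into semilinear \emph{layers} $L_1,\dots,L_r$ such that each $L_1\cup\dots\cup L_j$ is closed in $Z$. A \emph{pair} $(\sigma,\tau)$ is a union of two cells with $\sigma\subset\overline\tau\setminus\tau$ and $\dim\sigma=\dim\tau-1$. In a \emph{Morse filtration}, every layer is a pair or a single cell; the single cells are \emph{critical}, and their numbers in the various dimensions form the \emph{Morse vector}. The set $Z$ is \emph{trivial} if it has a Morse filtration without critical cells.
\end{definition}

Filtrations of the layers combine to a filtration of $Z$. Passing from $Z$ to $Z\times\R$ shifts the Morse vector by one, and $Z\times[0,1)$ is always trivial. If the cells of a Morse filtration of $\HA^\comp$ are the strata of $\s$, then its pairs dualize to a Morse matching on $\K(\HA,\s)$, because the layers met by a gradient path are strictly monotone. Critical cells of codimension $i$ become critical $i$-faces.

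\begin{lemma}\label{lem:refine}
Consider a Morse filtration of $Z$ and a combinatorial stratification of the ambient space. The nonempty intersections of the cells with the strata are the cells of a Morse filtration with the same Morse vector. It arises by filtering each of the old layers.
\end{lemma}

\begin{proof}
We introduce the flags one by one, and the terms $F_j$ of each flag in order. When we come to $F_j$, every cell lies in $F_{j-1}$ or misses it. A cell $\sigma\subset F_{j-1}$ is \emph{cut} if it meets both halves of $F_{j-1}\setminus F_j$. It then splits into cells $\sigma_-$, $\sigma_0=\sigma\cap F_j$ and $\sigma_+$. All other cells remain unchanged.

Replace a critical cell $\sigma$ that is cut by the layers $(\sigma_0,\sigma_-)$, $\sigma_+$. Replace a pair $(\sigma,\tau)$
\begin{compactitem}[$\circ$]
\item by $(\sigma_0,\tau_0)$, $(\sigma_-,\tau_-)$, $(\sigma_+,\tau_+)$ if both cells are cut;
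\item by $(\sigma_0,\sigma_-)$, $(\sigma_+,\tau)$ if only $\sigma$ is cut;
\item by $(\tau_0,\tau_-)$, $(\sigma,\tau_+)$ if only $\tau$ is cut, with signs chosen so that $\sigma$ lies in the positive half.
\end{compactitem}
In the last case $\sigma$ cannot lie in $F_j$, since its affine span misses $\tau$. In each case we have filtered the old layer.
\end{proof}

Two semilinear sets are \emph{equivalent}, $Z\approx Z'$, if there is a homeomorphism $Z\to Z'$ that is a projective map on each cell of some finite partition of $Z$. For example, $(0,1)\approx(0,\infty)\approx\R$.

\begin{lemma}\label{lem:dict}
\leavevmode
\begin{compactenum}[\rm (1)]
\item Equivalent sets have the same Morse vectors.
\item If a compact polyhedron $N$ collapses to $Y$, for instance if $N$ is a derived neighborhood of $Y$, then $N\setminus Y$ is trivial.
\item If $N'$ arises from $N$ by attaching a PL handle of index $k$, then $N'\setminus N$ has a Morse filtration with a single critical cell, of dimension $k$.
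\end{compactenum}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:refine} we may assume that the homeomorphism is projective on each cell of a given Morse filtration. It then maps cells to cells and pairs to pairs, which proves (1). An elementary collapse removes a set equivalent to $(0,1)^k\times[0,1)$, which proves (2). In (3) we have $N'\setminus N\approx(0,1)^k\times[0,1]^l$, and $[0,1]$ is filtered by a point and a pair.
\end{proof}

Let $H_c^*$ denote cohomology with compact supports. For a closed subset $Z'$ of $Z$, a long exact sequence relates $H_c^*(Z\setminus Z')$, $H_c^*(Z)$ and $H_c^*(Z')$. Hence, for every filtration, every field $\mathbb F$ and every $k$,
\begin{equation}\label{eq:tight}
\dim H_c^k(Z;\mathbb F)\le\sum_j\dim H_c^k(L_j;\mathbb F).
\end{equation}
The filtration is \emph{tight} if equality always holds. Pairs, and hence trivial sets, have vanishing $H_c^*$. A Morse filtration of $Z$ is \emph{optimal} if, for all $k$, its number of critical $k$-cells is
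\[\mu_k(Z):=\rk H_c^k(Z)+t(H_c^k(Z))+t(H_c^{k+1}(Z)).\]

\subsection{Handles}

We need two classical results, both only for Theorem~\ref{MT:opt}.

\begin{theorem}[Smale {\cite[Thm.~6.1]{Smale}}; see {\cite[Ch.~6]{RS}}]\label{thm:smale}
Let $W$ be a compact PL manifold of dimension at least $6$, whose boundary is divided into two compact submanifolds $\partial_-W$ and $\partial_+W$ with common boundary. If $W$, $\partial_-W$ and $\partial_+W$ are simply connected, then $W$ arises from a collar on $\partial_-W$ by attaching $\mu_k(W\setminus\partial_-W)$ handles of index $k$ for each $k$.
\end{theorem}

This is the relative PL form of Smale's theorem. It follows from the handle lemmas of~\cite[Ch.~6]{RS}: one removes the handles of index or coindex at most one, brings the boundary matrices to Smith normal form by handle slides, and cancels the pairs with incidence number $\pm1$.

Among the \emph{elementary operations} on the rows and columns of a matrix we count permutations and sign changes. A \emph{stabilization} replaces $T$ by $T\oplus(1)$.

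\begin{theorem}[cf.\ {\cite{Kervaire}}, {\cite[Ch.~6]{RS}}]\label{thm:moves}
Let $W$ be a compact connected PL $d$-manifold with fundamental group $\pi$ and a handle decomposition ordered by index. Let $2\le i\le d-4$, and consider the matrix over $\ZZ\pi$ of incidence numbers between the handles of indices $i+1$ and $i$.
\begin{compactenum}[\rm (1)]
\item Elementary operations are realized by sliding, renumbering and reorienting the handles concerned. A stabilization is realized by adding a cancelling pair.
\item Two handles with incidence number $1$ can be cancelled, and the chain complex then changes by Gaussian elimination. For $i=2$ we require that omitting the $2$-handle does not change the fundamental group of the union of the handles of index at most $2$.
\end{compactenum}
\end{theorem}

The requirement for $i=2$ ensures that deleting the belt sphere does not change the fundamental group of the level set. This is the hypothesis of the Whitney lemma~\cite[Thm.~6.6]{Milnor}.

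\section{Restricting stratifications to generic halfspaces}\label{sec:local}

Let $V$ be a real vector space, stratified by flags of linear subspaces. Let $(h_k)_{k\in J}$ be a family of terms of these flags, indexed by a finite set of integers. We allow repetitions, and we allow $h_k=V$; nbc sets are defined as before. For a linear form $\ell$, let $S(V,(h_k),\ell)$ be the union of the strata on which $\ell\ge0$ and which lie in no $h_k$.

These sets appear whenever a stratification is swept. Let $E$ be an affine space with a combinatorial stratification, a family $(h_k)$ of terms, and a generic affine function $\ell$. If $\ell$ is bounded below on a stratum $\sigma$, then it attains its minimum on $\overline\sigma$ at a single vertex $q(\sigma)$. For a stratum $\tau\subset\overline\sigma$ we have $q(\tau)=q(\sigma)$ or $\ell(q(\tau))>\ell(q(\sigma))$. Let $G_q$ be the union of the strata $\sigma$ that lie in no $h_k$ and satisfy $q(\sigma)=q$. Then:
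\begin{equation}\tag{$*$}\label{eq:group}
\parbox{0.86\linewidth}{\emph{The sets $G_q$, listed by decreasing $\ell(q)$, filter their union. Localization at $q$ identifies the strata of $G_q$ with those of the set $S$ formed from the $h_k$ through $q$ and the linear part of $\ell$.}}
\end{equation}
Morse filtrations by strata can be transported along such identifications, as they depend only on the closure relation and on differences of dimensions.

\begin{lemma}\label{lem:local}
For generic $\ell$, the set $S=S(V,(h_k)_{k\in J},\ell)$ has a Morse filtration by strata, together with an injective labelling of the critical strata $\sigma$ by nbc sets $I\subset J$ with $h_I=\{0\}$ and $|I|=\dim\sigma$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If some $h_k$ equals $V$, then $S$ is empty, so assume otherwise. If $V=\{0\}$, then $J=\emptyset$, and $S$ is one critical point with label $\emptyset$. Now let $V\ne\{0\}$.

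\smallskip\noindent\textbf{Case 1: $J\neq\emptyset$.} Let $k_0:=\min J$, and let $V=F_0\supset\dots\supset F_c=h_{k_0}$ be the initial part of one of the flags. The set $S$ misses $F_c$, so it is filtered by its intersections with the halves of $F_{j-1}\setminus F_j$, for $j=c,\dots,1$.

In each half choose a translate $E$ of $F_j$. The strata $\sigma$ in that half correspond to the strata $\sigma\cap E$ of the trace on $E$. The dimension drops by one, and $\ell\geq0$ holds on $\sigma$ if and only if it holds on $\sigma\cap E$. By \eqref{eq:group}, this part of $S$ is filtered by sets $G_q$ with $q\in E$ and $\ell(q)>0$; the value $\ell(q)=0$ is excluded by genericity. The strata of $G_q$ correspond to those of
\[S\big(F_j,(h_k\cap F_j)_{k\in J_q},\ell|_{F_j}\big),\qquad J_q:=\{k\in J:q\in h_k\}.\]
Apply the induction hypothesis to each of these finitely many sets. This gives a Morse filtration of $S$. If a critical stratum received the label $I'\subset J_q$, give it the label $I:=I'\cup\{k_0\}$.

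Since $q\notin F_j\supseteq h_{k_0}$, we have $k_0\notin J_q$, so $|I|$ is the dimension of the stratum. From $h_{I'}\cap F_j=\{0\}$ we get $h_I=\{0\}$. Suppose that $h_k\supseteq h_{I_{>k}}$ for some $k\in J$. As $I_{>k}=I'_{>k}$ and $q\in h_{I'}$, we have $k\in J_q$. Intersecting with $F_j$ now contradicts the nbc property of $I'$. Thus $I$ is an nbc set.

It remains to recover $j$, the half and $q$ from $I'=I\setminus\{k_0\}$. The space $h_{I'}\cap F_{j-1}$ contains $q$ and meets $F_j$ only in $0$, so it is the line $\R q$. Hence $j$ is the least index with $h_{I'}\cap F_j=\{0\}$, and the condition $\ell(q)>0$ selects one ray of this line. So the labelling is injective.

\smallskip\noindent\textbf{Case 2: $J=\emptyset$.} No labels are available, so we must avoid critical strata. If $V$ is the only stratum, then $S$ is empty. Otherwise some flag contains a hyperplane $F_1$. If $\dim V=1$, then $S$ is the pair formed by the origin and a ray. If $\dim V>1$, filter $S$ by $S\cap F_1$, followed by the sets $G_q$ for the two halves of $V\setminus F_1$. Each of these corresponds to an instance of the lemma for the nonzero space $F_1$ and the empty family, so by induction no critical strata occur.
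\end{proof}

\section{Proof of Theorem~\ref{MT:nbc}}

For a flat $X\ne\R^d$, let $\Delta_X$ be the order complex of the flats strictly between $\R^d$ and $X$. The Goresky--MacPherson formula~\cite[Part~III, Thm.~A]{GM} states that
\begin{equation}\label{eq:GM}
\widetilde H^i(\HA^\comp)\cong\bigoplus_{X\neq\R^d}\widetilde H_{\codim X-2-i}(\Delta_X).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{MT:nbc}}]
Let $\K=\K(\HA,\s)$. We show by induction on $d$, allowing repeated members, that $\HA^\comp$ has a Morse filtration by strata of $\s$ whose critical strata $\sigma$ are labelled injectively by nbc sets $I$ with $\codim\sigma=\codim h_I-|I|$. The case $d=0$ is clear.

Let $\ell$ be a generic linear form. The strata in $\HA^\comp$ on which $\ell$ is bounded below form a closed subset of $\HA^\comp$. We filter it using \eqref{eq:group} and Lemma~\ref{lem:local}. A critical stratum in $G_q$ then has dimension $|I|$, where $I$ is its label and $h_I=\{q\}$. The set $I$ is an nbc set of the whole arrangement, because a member containing some $h_{I_{>k}}$ passes through $q$.

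For $b$ sufficiently negative, the remaining strata of $\HA^\comp$ are those that meet the hyperplane $E=\{\ell=b\}$. Intersecting them with $E$ preserves codimensions and the closure relation, so the induction hypothesis for the trace on $E$ filters their union. Each resulting label $I$ is an nbc set of the trace of $\HA$, and hence of $\HA$. The flat $h_I$ has positive dimension and meets $E$ transversally. So these labels satisfy the required equation and differ from the earlier ones. This proves the first assertion.

Now let $\HA$ be geometric. Discard all members that are contained in other members. Since geometric lattices are atomic, this changes neither the intersection poset nor $\K$. For a flat $X\neq\R^d$ of rank $r$, the nbc sets with $h_I=X$ are now the bases without broken circuits of the lattice $[\R^d,X]$. They have $r$ elements, and the reduced homology of $\Delta_X$ is free, concentrated in degree $r-2$, and of rank equal to their number~\cite{Bjorner}. By \eqref{eq:GM}, there are exactly $\beta_i(\HA^\comp)$ nbc sets with $\codim h_I-|I|=i$. No Morse matching has fewer critical $i$-faces than that, so ours is perfect.
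\end{proof}

\section{Filtering the complement in a generic halfspace}

From now on we are free to refine stratifications. For a linear arrangement $\HB$ in $V$ and a linear form $\ell$, set
\[Z(\HB,\ell):=\{\ell\ge0\}\setminus\HB.\]
Suppose that $V\neq\{0\}$, that $\{0\}$ is a flat, and that $\ell$ vanishes on no other flat. Let $\|\cdot\|$ be the maximum norm for some basis. The set $D:=\{\ell\geq0\}\cap\{\|x\|=1\}$ is a PL ball; put $Q:=D\cap\HB$. The map $x\mapsto(x/\|x\|,1/\|x\|)$ shows that $Z(\HB,\ell)\approx(D\setminus Q)\times\R$. Every nonzero flat meets $D$ in a ball, so by the nerve theorem $Q$ is homotopy equivalent to $\Delta_{\{0\}}$. Hence
\begin{equation}\label{eq:Z}
H_c^k(Z(\HB,\ell))\cong\widetilde H^{k-2}(Q)\cong\widetilde H^{k-2}(\Delta_{\{0\}}).
\end{equation}

A \emph{vertex} of an arrangement $\HA$ is a flat of dimension zero. We write $\HA_q$ for the linear arrangement of the members through a point $q$, with $q$ as the origin.

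\begin{lemma}\label{lem:sweep}
Let $\HA$ be an arrangement in an affine space, and let $\ell$ be a generic affine function with linear part $\ell'$. Then $\{\ell\geq0\}\setminus\HA$ has a tight filtration whose layers are trivial, except for one layer equivalent to $Z(\HA_q,\ell')$ for each vertex $q$ of $\HA$ with $\ell(q)>0$.
\end{lemma}

\begin{proof}
Fix a hyperplane arrangement that has a vertex and whose stratification $\s$ is adapted to $\HA$. We may assume that $\ell$ is nonconstant on all strata of positive dimension, and takes distinct nonzero values at the vertices of $\s$. Let $b_1<\dots<b_r$ be the positive ones among these values, and put $b_0:=0$ and $b_{r+1}:=\infty$. Filter $\{\ell\geq0\}\setminus\HA$ by the slabs $T_j:=\{b_j\le\ell<b_{j+1}\}$, for $j=r,\dots,0$.

For $j\ge1$ let $q$ be the vertex of $\s$ with $\ell(q)=b_j$, and let $O$ be the union of the strata with $q$ in their closure. This is an open convex polyhedron, and it misses all members not containing $q$. For $j=0$ put $O:=\emptyset$. A stratum outside $O$ that meets $T_j$ crosses the level $b_j$, and so meets $T_j$ in a pair. Ordering these pairs by dimension shows that the closed subset $T_j\setminus(O\cup\HA)$ of $T_j\setminus\HA$ is trivial.

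For $j\geq1$ there remains the layer $L:=(T_j\cap O)\setminus\HA$. Take $q$ as the origin, and write $O\cap\{\ell<b_{j+1}\}=\{g<1\}$, where $g\geq0$ is a maximum of finitely many linear forms. Then $L=Z(\HA_q,\ell')\cap\{g<1\}$, and $x\mapsto x/(1-g(x))$ shows that $L\approx Z(\HA_q,\ell')$. If $q$ is not a vertex of $\HA$, then $\HA_q$ is invariant under translation along a line on which $\ell'$ is nonconstant. In that case $L$ is equivalent to a product with $[0,\infty)$, and so is trivial.

To prove tightness, consider the union $Z'=\{\ell\geq b_j\}\setminus\HA$ of $L$ and all earlier layers. We have open inclusions $L\subset Z'\subset Z(\HA_q,\ell')$. The complement of $L$ in $Z(\HA_q,\ell')$ is a product with $[1,\infty)$, so the composite inclusion induces an isomorphism on $H_c^*$ with any coefficients. Hence $H_c^*(L)\to H_c^*(Z')$ is injective, and the long exact sequence for $Z'\setminus L\subset Z'$ breaks into short ones.
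\end{proof}

Call a semilinear set \emph{elementary} if it is equivalent to $Z(\HB,\ell)\times\R^m$, where $m\geq 0$, all members of $\HB$ have codimension at least three, $\{0\}$ is a flat of $\HB$, and $\ell$ vanishes on no other flat. The ambient space of $\HB$ may be $\{0\}$, in which case $Z(\HB,\ell)$ is a point. Elementary sets are connected.

\begin{prp}\label{prp:structure}
Let $\HB$ be a pivoted linear arrangement in $V$ that has $\{0\}$ as a flat. For generic $\ell$, the set $Z=Z(\HB,\ell)$ has a tight filtration whose layers are trivial or elementary.
\end{prp}

\begin{proof}
We use induction on $\dim V$. If all members have codimension at least three, then $Z$ is elementary. Otherwise $\{0\}$ has a pivot $a$, by hypothesis or by Example~\ref{ex:piv}. Let $\mathcal Y$ be the set of flats $Y\neq\{0\}$ with $Y\cap a=\{0\}$. Choose a flag $V=F_0\supset\dots\supset F_c=a$ in general position, so that $F_{c-1}$ lies in no member and
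\[\dim(Y\cap F_j)=\max(0,\dim Y-j)\qquad\text{for all }Y\in\mathcal Y\text{ and all }j.\]
This is possible because every $Y\in\mathcal Y$ embeds into $V/a$.

Filter $Z$ by the halves of $F_{j-1}\setminus F_j$, for $j=c,\dots,1$. Write such a half as $\{\xi>0\}$, with $\xi$ a linear form on $F_{j-1}$, and put $E:=\{\xi=1\}$. By means of $x\mapsto(x/\xi(x),1/\xi(x))$, the part of $Z$ in this half is equivalent to $((E\cap\{\ell\geq0\})\setminus\HB)\times\R$. We apply Lemma~\ref{lem:sweep} to the trace of $\HB$ on $E$.

Let $q$ be a vertex of this trace, and let $Y$ be the smallest flat of $\HB$ containing $q$. Then $Y\cap E=\{q\}$. So $Y\cap F_{j-1}$ is a line and $Y\cap F_j=\{0\}$, whence $Y\in\mathcal Y$ and $\dim Y=j$. Thus $V=Y\oplus F_j$, and the local arrangement at $q$ is linearly isomorphic to
\[\HB/Y:=\{h/Y:h\in\HB,\ h\supseteq Y\}\quad\text{in }V/Y,\]
which is again pivoted. Conversely, each $Y\in\mathcal Y$ gives exactly one vertex with $\ell(q)>0$, on the line $Y\cap F_{\dim Y-1}$. So $Z$ is filtered by trivial layers and one layer equivalent to $Z(\HB/Y,\ell_Y)\times\R$ for each $Y\in\mathcal Y$. The form $\ell_Y$ is the restriction of $\ell$ to $F_j\cong V/Y$, so it is generic if $\ell$ is. By induction, it only remains to check that this filtration is tight.

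If $a=\{0\}$, then incomparability forces $\HB=\{a\}$ and $\mathcal Y=\{V\}$. The only nontrivial layer is equivalent to $\R$, in agreement with \eqref{eq:Z}. If $a\ne\{0\}$, we argue as in~\cite{BW}. Deleting $\mathcal Y$ from $\Delta_{\{0\}}$ leaves a complex that is contractible, by the order homotopy $X\supseteq X\cap a\subseteq a$. The elements of $\mathcal Y$ are incomparable, and every nonzero flat inside one of them belongs to $\mathcal Y$. So each $Y\in\mathcal Y$ is attached to this contractible complex by a cone over $\Delta_Y$. Therefore $\Delta_{\{0\}}$ is homotopy equivalent to the wedge of the suspensions of the $\Delta_Y$, and tightness follows from \eqref{eq:Z}.
\end{proof}

\begin{prp}\label{prp:elem}
Every elementary set $L$ has an optimal Morse filtration. If $H_c^k(L)$ has torsion for some $k$, then $4\le k\le\dim L-2$, the set $L$ is a simply connected PL manifold with simply connected boundary, and $\mu_j(L)=0$ for $j>\dim L-2$.
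\end{prp}

\begin{proof}
We may assume that $L=Z(\HB,\ell)$, in a space $V$ of dimension $c>0$. With $D$ and $Q$ as above, $\dim Q\le c-4$. By \eqref{eq:Z}, $H_c^k(L)$ vanishes for $k>c-2$ and is torsion-free for $k<4$. So torsion forces $c\geq6$. In that case $\HB$ has codimension at least three both in $\{\ell\geq0\}$ and in $\ker\ell$, so $L$ and $\partial L$ are simply connected by general position.

It remains to construct the filtration. If $Q$ is empty, then $L\approx D\times\R$, and a single critical $1$-cell suffices. Assume that $Q\neq\emptyset$.

\smallskip\noindent\textbf{Case 1: $c\le5$.} The sum of two members has dimension at most $2c-6<c$. Choose a vector $p$ outside all these sums, with $\ell(p)=1$, and use it to write $V=\ker\ell\times\R$. The projection to $\ker\ell$ is injective on $\HB$. Hence $C:=\HB\cap\{\ell\geq0\}$ is the graph of a piecewise linear function $f\geq0$ on a closed set $G\subset\ker\ell$. Filter $L$ by
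\[\{(y,u):y\in G,\ u>f(y)\},\qquad\{(y,u):y\in G,\ 0\le u<f(y)\},\qquad(\ker\ell\setminus G)\times[0,\infty).\]
The third layer is trivial. So is the second, as it consists of one pair over each cell of $G$ on which $f$ is linear and positive. The first is equivalent to $C\times\R$.

Now $C$ is the infinite cone over $Q$, and $\dim Q\le1$. A spanning forest gives a Morse filtration of $Q$ with $\beta_0(Q)$ critical vertices and $\beta_1(Q)$ critical edges. Take cones, and pair the origin with the ray through the first vertex. We obtain a Morse filtration of $L$ with $\beta_0(Q)-1$ critical $2$-cells and $\beta_1(Q)$ critical $3$-cells. It is optimal by \eqref{eq:Z}.

\smallskip\noindent\textbf{Case 2: $c\geq6$.} Join the components of $Q$ by $\beta_0(Q)-1$ disjoint PL arcs in the interior of $D$, to obtain a connected polyhedron $Q'$. In $(D\setminus Q)\times(0,1)\approx L$, the arcs give a closed layer with $\beta_0(Q)-1$ critical $2$-cells. The rest is $L':=(D\setminus Q')\times(0,1)$. As $Q$ and $Q'$ have the same cohomology in positive degrees, it suffices to find an optimal Morse filtration of $L'$.

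Let $N$ be a derived neighborhood of $Q'$ in $D$, let $X$ be the closure of $D\setminus N$, and put $\mathbb I:=[\frac13,\frac23]$. Define
\[W:=X\times\mathbb I,\qquad\partial_-W:=\big((X\cap N)\times\mathbb I\big)\cup(X\times\partial\mathbb I),\qquad\partial_+W:=(X\cap\partial D)\times\mathbb I.\]
The complement of $W\setminus\partial_-W$ in $L'$ is closed. It is filtered by $(N\setminus Q')\times(0,1)$ and two products with half-open intervals, so it is trivial. The polyhedra $Q'\subset D$ and $Q'\cap\partial D\subset\partial D$ have codimension at least three. Hence $X$ and $X\cap\partial D$ are simply connected, and $X\cap N\simeq N\setminus Q'$ is connected. So $W$ and $\partial_+W$ are simply connected, and so is $\partial_-W$, the double of $X$ along $X\cap N$. Since $\dim W=c\geq6$, Theorem~\ref{thm:smale} and Lemma~\ref{lem:dict} finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{MT:opt}}

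Optimal filtrations of the layers need not combine to an optimal filtration: summands $\ZZ/2$ and $\ZZ/3$ in different layers cost four cells, while $\ZZ/6$ costs two. The following lemma, proved in the appendix, removes this excess.

\begin{lemma}\label{lem:matrix}
Let $T$ be a triangular matrix over a group ring $\ZZ\pi$ whose diagonal entries are integers greater than one. Let $t$ be the largest number of diagonal entries with a common prime divisor. Then stabilizations and elementary operations transform $T$ into the direct sum of an identity matrix and a $t\times t$ matrix.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{MT:opt}}]
It suffices to find a Morse filtration of $\HA^\comp$ with $m_i(\HA^\comp)$ critical cells of codimension $i$. Indeed, some hyperplane arrangement gives an adapted stratification in which all cells of this filtration are unions of strata, and Lemma~\ref{lem:refine} then applies to every refinement of that stratification.

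\medskip\noindent\textbf{Part I. A tight filtration.}
Take a hyperplane arrangement whose stratification is adapted to $\HA$ and on whose strata the maximum norm is linear. Let $P=(-R,R)^d$ be an open cube containing all its vertices. For every stratum $\sigma$, the set $\sigma\setminus P$ is empty or a pair. So $\HA^\comp\setminus P$ is a trivial closed subset of $\HA^\comp$. By Poincar\'e duality, $H_c^{d-i}\cong H_i$ for open subsets of $\R^d$, so the inclusion $P\setminus\HA\subset\HA^\comp$ is an isomorphism on homology. It is therefore enough to treat one component $M$ of $P\setminus\HA$.

Add the facet hyperplanes of $P$ to $\HA$. The resulting arrangement $\HA^+$ is pivoted: a flat in a new hyperplane has that hyperplane as a pivot, and for the other flats nothing has changed. Choose a generic affine function $\ell$ that is positive on $\overline P$. Then $M$ is a component of $\{\ell\geq0\}\setminus\HA^+$. By Lemma~\ref{lem:sweep} and Proposition~\ref{prp:structure}, the latter set has a tight filtration into pairs and elementary layers. These are connected, so those in $M$ filter $M$. This filtration is tight, because \eqref{eq:tight} holds both for $M$ and for the union of the other components.

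Let $t_p(G)$ be the number of cyclic summands of $p$-power order in $G$. The universal coefficient theorem gives
\[\dim H_c^k(Z;\mathbb F_p)-\rk H_c^k(Z)=t_p(H_c^k(Z))+t_p(H_c^{k+1}(Z)).\]
So tightness implies, with sums over the layers $L$ of $M$,
\begin{equation}\label{eq:sum}
\beta_i(M)=\sum_L\rk H_c^{d-i}(L),\qquad t_p(H_i(M))=\sum_Lt_p(H_c^{d-i}(L)).
\end{equation}
Give each layer an optimal Morse filtration, by Proposition~\ref{prp:elem}. The resulting Morse filtration of $M$ has
\[\beta_i(M)+r_i+r_{i-1}\ \text{ critical cells of codimension }i,\qquad\text{where }r_i:=\sum_Lt(H_c^{d-i}(L)).\]
If $H_*(M)$ is torsion-free, then all $r_i$ vanish by \eqref{eq:sum}, and we are done. In general we have to lower $r_i$ to $t(H_i(M))=\max_pt_p(H_i(M))$. Below, ``layer'' refers to the tight filtration, and a \emph{torsion layer} is one with torsion in $H_c^*$.

\medskip\noindent\textbf{Part II. Passing to handles.}
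By Lemma~\ref{lem:refine}, we may assume that the cells of the Morse filtration are strata of one hyperplane arrangement that subdivides $\overline P$. Let $K\subset M$ be the complex dual to these cells, with the induced Morse matching. Let $N$ be the second derived neighborhood of $\overline P\setminus M$ in $\overline P$, and let $W$ be the closure of $\overline P\setminus N$. Then $W$ is a regular neighborhood of $K$, and has a handle decomposition with one $i$-handle for each $i$-face of $K$.

Attach the handles of the critical $i$-faces, then those of the matched pairs of dimensions $(i,i+1)$ in reverse order of the Morse filtration, then those of the critical $(i+1)$-faces, and so on. Each matched pair cancels. We obtain a handle decomposition of $W$ with one handle for each critical face, whose associated CW complex is the Morse model of $K$; cf.~\cite{Ben}. Its chain complex over $\ZZ\pi$, where $\pi=\pi_1(M)$, is the Morse complex of the universal cover of $K$. So incidence numbers are sums over gradient paths~\cite[Sec.~8]{Forman}.

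Gradient paths pass through the layers monotonically. Hence the boundary matrices are block triangular with respect to the layers. A torsion layer $L$ is simply connected, so we may lift all its cells to one sheet of the universal cover. Its diagonal blocks are then integer matrices, and they form a chain complex with $i$-th homology $H_c^{d-i}(L)$. By optimality, this complex is a direct sum of copies of $\ZZ$ and of complexes $\ZZ\xrightarrow{\,n\,}\ZZ$ with $n\geq2$, of which $t(H_c^{d-i}(L))$ lie in degrees $(i+1,i)$. By Proposition~\ref{prp:elem}, such summands occur only for $2\le i\le d-4$, and for $i=2$ only if $\dim L=d$. By Theorem~\ref{thm:moves}(1), slides among the handles of $L$ make them the basis of such a decomposition.

For each $i$, these summands single out $r_i$ handles of index $i+1$ and $r_i$ handles of index $i$. No handle is singled out twice. The matrix $T_i$ of their incidence numbers is triangular, with integers greater than one on the diagonal. By \eqref{eq:sum}, exactly $t_p(H_i(M))$ of these integers are divisible by $p$.

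\medskip\noindent\textbf{Part III. Cancelling handles.}
We first verify the requirement on $2$-handles in Theorem~\ref{thm:moves}(2). Call a $2$-handle \emph{spare} if it belongs to a $d$-dimensional torsion layer. We claim that the attaching circles of the spare handles are null-homotopic in the union of all other handles of index at most $2$. This property is preserved by slides among spare handles, so we may check it before the slides of Part II.

Let $L$ be a $d$-dimensional torsion layer, and let $U$ be the union of the later layers. Then $L$ is a closed PL submanifold of codimension zero in the open set $U\cup L$, and both $L$ and $\partial L$ are simply connected. By van Kampen's theorem, $U\subset U\cup L$ is injective on fundamental groups. The critical cells in $U$ and in $U\cup L$ give subcomplexes of the Morse model that are homotopy equivalent to these two sets. By Proposition~\ref{prp:elem}, $L$ contributes no cells of dimension $0$ or $1$ to the model. So the $2$-cells of $L$ are attached along loops that are already null-homotopic in the subcomplex of $U$. The claim follows by descending induction over the layers.

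Now treat $i=2,\dots,d-4$ in turn. Apply Lemma~\ref{lem:matrix} to $T_i$, realize the operations by Theorem~\ref{thm:moves}(1), and cancel the handles of the identity block by Theorem~\ref{thm:moves}(2). For $i=2$, the only $2$-handles involved are spare ones and the trivially attached ones added by stabilization. We count the latter as spare too; the claim persists, so the cancellations are permitted. The step for one $i$ does not change the other matrices $T_j$, since they involve different handles.

In the end, $W$ has a decomposition with $m_i(M)$ handles of index $i$. Turned upside down, it builds $\overline P$ from $N$ with $m_i(M)$ handles of index $d-i$. By Lemma~\ref{lem:dict}, $N\cap M$ is trivial, and $M$ has a Morse filtration with $m_i(M)$ critical cells of codimension $i$.
\end{proof}

\section{Proof of Theorem~\ref{MT:sharp}}

\begin{proof}[\textbf{Proof of Theorem~\ref{MT:sharp}(A)}]
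Let $\Lambda$ be a triangulation of the dunce hat~\cite{Zeeman} with vertices $1,\dots,m$. It is a contractible $2$-complex in which every edge lies in at least two triangles. Let $\HA$ consist of the subspaces $\{z\in\CC^m:z_k=0\text{ for }k\in I\}$, where $I$ runs over the minimal nonfaces of $\Lambda$. This arrangement is pivoted by Example~\ref{ex:piv}(b).

Stratify $\CC^m$ by its $2m$ real coordinate hyperplanes. The complement complex $\K$ is a subcomplex of the product of $m$ squares. It consists of those products of faces in which the positions of the full squares form a (possibly empty) face of $\Lambda$. This is the moment-angle complex of $\Lambda$. It has dimension $m+3$, and by~\cite[Sec.~4.5]{BP},
\[H^i(\K)\cong\bigoplus_{J\subset\{1,\dots,m\}}\widetilde H^{i-|J|-1}(\Lambda_J),\]
where $\Lambda_J$ is the induced subcomplex. Since $H_1(\Lambda_J)\cong H_2(\Lambda,\Lambda_J)$ is free, these groups are torsion-free. Moreover $H^{m+3}(\K)\cong H^2(\Lambda)=0$.

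A perfect matching would therefore match every $(m+3)$-face with one of its facets. But each facet of an $(m+3)$-face lies in a second $(m+3)$-face, because a vertex of a square lies in two edges and an edge of $\Lambda$ lies in at least two triangles. So a gradient path in these dimensions could be continued backwards forever, and would contain a closed one.
\end{proof}

For (B), we identify linear planes in $\R^4$ with great circles in $S^3$. The union $\Gamma$ of the circles is a connected graph, and $\HA^\comp\simeq S^3\setminus\Gamma$. By Alexander duality, the homology of this space is free, and vanishes above degree one. So it is minimal if and only if it is homotopy equivalent to a graph. The following two propositions therefore prove (B). Call a sequence of distinct great circles a \emph{chain} if two of them meet exactly when they are consecutive.

\begin{prp}
For every $n$ there is a chain of $n$ great circles whose complement is homotopy equivalent to a graph.
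\end{prp}

\begin{proof}
We construct chains $\Gamma_n=C_1\cup\dots\cup C_n$ whose exteriors are handlebodies. The exterior of $C_1$ is a solid torus. Given $\Gamma_n$, choose a point $x\in C_n$ on no other circle, and a great $2$-sphere $\Sigma\supset C_n$ containing no other circle. The other circles meet $\Sigma$ in finitely many points. Rotate $C_n$ within $\Sigma$ about $\pm x$, through a small angle, to obtain $C_{n+1}$. Then $\Gamma_{n+1}$ is a chain, and it misses the two thin open lunes between $C_n$ and $C_{n+1}$.

The union of $\Gamma_{n+1}$ and these two $2$-cells collapses to $\Gamma_n$. So a regular neighborhood of $\Gamma_n$ arises from one of $\Gamma_{n+1}$ by adding two $2$-handles. Dually, the exterior of $\Gamma_{n+1}$ arises from that of $\Gamma_n$ by adding two $1$-handles.
\end{proof}

\begin{prp}
There is a chain of great circles whose complement has a threefold cover with nonzero second homology. In particular, this complement is not homotopy equivalent to a graph.
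\end{prp}

\begin{proof}
Write $\R^4=\CC^2$, and let $\eta:S^3\to\CC\mathrm P^1$, $(z,w)\mapsto w/z$, be the Hopf map. For $a\in\CC$ and real $b\geq0$, let $C(a,b)$ be the great circle in the plane $\{w=az+b\bar z\}$. Then $\eta$ maps $C(a,b)$ onto the circle of radius $b$ about $a$, and $C(a,0)$ is the fiber over $a$. Moreover,
\begin{equation}\label{eq:meet}
C(a,b)\cap C(a',b')\neq\emptyset\quad\Longleftrightarrow\quad|a-a'|=|b-b'|.
\end{equation}

Let $f:\CC\mathrm P^1\to\CC\mathrm P^1$ be a rational map of degree three with four distinct critical values, all finite; a general map of degree three has this property. Each critical value has exactly one preimage that is not a critical point. Join these four preimages $y_1,\dots,y_4$ by an arc that avoids the poles and critical points of $f$. By compactness there is $\rho>0$ such that, for all $y$ near the arc, $f$ has an inverse branch $g_y$ on the disc of radius $3\rho$ about $f(y)$, with $g_y(f(y))=y$. We also take $2\rho$ smaller than the distance between any two critical values.

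Choose points $u_0,\dots,u_N$ along the arc, including $y_1,\dots,y_4$, and put $q_j:=f(u_j)$. If consecutive points are close enough, then
\[|q_j-q_{j-1}|<\rho\qquad\text{and}\qquad g_{u_{j-1}}(q_j)=u_j\qquad(1\le j\le N).\]
These conditions are open. Perturb the points other than $y_1,\dots,y_4$ so that the $q_j$ are distinct and no three of them lie on a circle of radius $\rho$. Let $a_j$ be the center of a circle of radius $\rho$ through $q_{j-1}$ and $q_j$. These circles are distinct and contain no further $q_k$. By \eqref{eq:meet},
\[C(q_0,0),\ C(a_1,\rho),\ C(q_1,0),\ \dots,\ C(a_N,\rho),\ C(q_N,0)\]
is a chain. Let $\Gamma$ be its union.

Pull back the Hopf bundle along $f$, to obtain the closed connected orientable $3$-manifold
\[\widetilde S:=\{(x,y)\in S^3\times\CC\mathrm P^1:\eta(x)=f(y)\}.\]
The projection $\widetilde S\to S^3$ is a local homeomorphism at $(x,y)$ whenever $y$ is not a critical point. Let $\widetilde\Gamma$ be the preimage of $\Gamma$. Since $\Gamma$ contains the fibers over all four critical values, $\widetilde S\setminus\widetilde\Gamma$ is a threefold cover of $S^3\setminus\Gamma$.

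Define a section over $\Gamma$ by $x\mapsto(x,u_j)$ on $C(q_j,0)$, and by $x\mapsto(x,g_{u_{j-1}}(\eta(x)))$ on $C(a_j,\rho)$. These formulas agree where two circles meet. The image of the section is compact. It is also open in $\widetilde\Gamma$, because the projection is a local homeomorphism along it. It is not all of $\widetilde\Gamma$, because every fiber of $f$ has at least two points. So $\widetilde\Gamma$ is disconnected, and by duality
\[H_2(\widetilde S\setminus\widetilde\Gamma)\cong H^1(\widetilde S,\widetilde\Gamma)\supseteq\widetilde H^0(\widetilde\Gamma)\neq0.\qedhere\]
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:matrix}}

We may assume that $T$ is upper triangular. By the Smith normal form, two square integer matrices of the same size with isomorphic cokernels differ by elementary operations. Applied to a diagonal block, such operations preserve block triangular form and leave the other diagonal blocks unchanged. After stabilizing, we may therefore replace each diagonal entry by the diagonal matrix of its maximal prime power factors. Now each index \emph{belongs} to one prime, and the largest number of indices belonging to the same prime is $t$.

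Let $k<l$ belong to different primes. Put $x:=T_{kl}$, and choose integers with $\alpha T_{kk}+\beta T_{ll}=1$. Subtract column $k$, multiplied on the right by $\alpha x$, from column $l$. Then subtract row $l$, multiplied on the left by $\beta x$, from row $k$. This clears $T_{kl}$, and otherwise changes only entries farther from the diagonal. Proceeding by increasing $l-k$, we clear all entries whose indices belong to different primes.

For $s=1,\dots,t$, collect the $s$-th index of each prime, where it exists, into a group. Reorder rows and columns by groups. The matrix becomes block upper triangular, and each of its $t$ diagonal blocks is a diagonal integer matrix with pairwise coprime entries. Such a block has cyclic cokernel, so it can be turned into $\mathrm{diag}(1,\dots,1,n)$. We now have an upper triangular matrix in which all but $t$ diagonal entries equal $1$. Use these entries, one after another, to clear their rows and columns. This keeps the matrix triangular and its diagonal unchanged, and produces the required direct sum.\qed

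\end{document}
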